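\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cV{\mathcal{V}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\title[Optimal asymptotic variance in high dimensions]{Optimal asymptotic variance in high dimensions: Random walk Metropolis is minimax among derivative-free methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For product targets, a control variate built from the Poisson equation removes almost all dependence on dimension from the asymptotic variance of a Random walk Metropolis (RWM) chain. We determine how much can be gained without the product structure. Consider targets on $\RR^d$ that satisfy the Gaussian isoperimetric inequality and whose potential has Hessian bounded by $\kappa\in[2,d]$. We prove that the smallest worst-case mean square error with which the mean of a coordinate can be estimated from $n$ evaluations of the density is of exact order $\kappa d/n$, for every polynomial budget $n$ beyond the burn-in time. The plain RWM average attains this rate, so no derivative-free sampler and no control variate improves on it by more than a constant factor. For potentials within $\beta$, in Hessian norm, of a known well-conditioned convex product potential, the exact rate is $\beta^2(1+\beta^2d)/n$. It is attained by a Poisson control variate combined with a sampler of Crank--Nicolson type. The lower bounds hide the answer in the correlation between two Gaussian random tensors. They also yield the exact rate $d^2/n$ for the logarithm of the normalising constant.
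\end{abstract}

\maketitle

\section{Introduction}

The cost of computing an expectation by Markov chain Monte Carlo (MCMC) is governed by the asymptotic variance of the ergodic average, and much of the theory concerns its growth with the dimension $d$. For the Random walk Metropolis (RWM) chain the growth is linear. This was suggested by the diffusion limit in~\cite{RGG} and proved for large classes of targets in~\cite{ALPW}. Mijatovi\'c and Vogrinc~\cite{MV} showed that post-processing can change the picture completely. For a product target they formed a control variate from the Poisson equation of the limiting diffusion, and their bound on its asymptotic variance points to the order $\log d$. They asked what survives for non-product targets, in particular for those obtained from a tractable law by a change of measure~\cite[Sec.~3.1.5]{MV}.

This paper answers the question by finding the best accuracy that \emph{any} method can achieve. We allow all randomised procedures that evaluate the unnormalised density at $n$ adaptively chosen points, with exact arithmetic and unlimited computation. The model contains RWM with adaptive or preconditioned proposals, multiple-try and ensemble samplers, tempering and sequential Monte Carlo with derivative-free moves, and any control variate or surrogate fitted to the evaluations.

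Specifically, let $\pi\propto e^{-V}$ satisfy the Gaussian isoperimetric inequality and let $\|\nabla^2V\|\le\kappa$. This is the setting in which~\cite{ALPW} bounds the relaxation time of RWM by a multiple of $\kappa d$. Our main result (Theorem~\ref{thm:main} below) states that, for $2\le \kappa\le d$ and polynomial budgets $n$ beyond the burn-in time, the minimax mean square error for the mean of a coordinate is of order
\begin{equation}\label{eq:rate1}
\kappa d/n.
\end{equation}
Thus the RWM average, with no post-processing, is optimal in the dimension, the conditioning and the budget simultaneously.

Control variates do help if the target is close to one that is understood. Let $V=V_0+\Psi$, where $V_0$ is a known well-conditioned convex product potential and $\|\nabla^2\Psi\|\le\beta\le1/2$. Theorem~\ref{thm:local} shows that the minimax error for a function of one coordinate is then of order
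\begin{equation}\label{eq:rate2}
\beta^2\cdot(1+\beta^2d)/n.
\end{equation}
The two factors correspond to the two ways of accelerating MCMC distinguished in~\cite{MV}. The first is the variance left by a Poisson control variate. The second is the cost of an effective sample from a chain whose proposal preserves $e^{-V_0}$. The lower bound shows that no further gain is available. In particular, logarithmic growth persists if and only if $\beta=O((\log(d)/d)^{1/4})$.

The idea behind the lower bounds is the following. Let $F$ be a Gaussian random polynomial of large degree with unit variance, that is, a $p$-spin Hamiltonian. Adding a small multiple of $\sqrt d\,F$ to the potential leaves the target well conditioned. A relative change $\eps$ in the variance of $F$ then shifts the logarithm of the normalising constant by an amount of order $d\eps$. However, one evaluation reveals a single normal variable, so such a change is undetectable with fewer than about $\eps^{-2}$ evaluations. We let the field rotate between two polynomials with correlation $\eps$ as the first coordinate varies, at angular speed $\sqrt{\kappa/d}$. This turns the shift into a hidden force of size $\sqrt{\kappa d}\,\eps$ on that coordinate, and $\eps\approx n^{-1/2}$ gives~\eqref{eq:rate1}. The target is not log-concave for large $\kappa$, but its slow direction is a curve along which mass can be transported, and this yields the isoperimetric inequality.

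We now place the results in the literature. Control variates for MCMC have been derived from the Langevin generator~\cite{AC,OGC,BDM} and from Poisson equations of approximating chains~\cite{MV,ADT}. We are not aware of an earlier lower bound that limits all of them in high dimension. Math\'e and Novak~\cite{MN} proved lower bounds for integration against unnormalised densities with bounded oscillation, and for non-adaptive methods in the log-concave case. Most recent lower bounds concern the generation of one sample with access to gradients. Chewi et al.~\cite{CdL} proved the bound $\sqrt\kappa\log d$ for Gaussian targets. Zhou and Suzuki~\cite{ZS} hide information in the coefficients of Gaussian random fields, which is the closest precedent for our construction. A lower bound for one sample does not rule out that the cost is paid only once, for instance by learning the target, and so it does not bound the asymptotic variance. Ge, Lee and Lu~\cite{GeLL} showed that $d^{1-o(1)}/\eta^{2-o(1)}$ gradient evaluations are needed to find a normalising constant to relative accuracy $\eta$. We remove the $o(1)$ terms when $1/\eta$ is polynomial in $d$, and find the exact rate without gradients. Our tools include three standard ones: the two-point method~\cite{Tsy}, the second moment method for spin glasses at high temperature~\cite{ALR}, and the rotational invariance of adaptive Gaussian measurements (see e.g.~\cite{KW}).

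Section~\ref{sec:results} describes the model and states the results. Section~\ref{sec:discussion} treats stronger oracles and lists what remains open. The proofs are in Section~\ref{sec:proofs}, and they rest on the technical results of Section~\ref{sec:technical}.

\section{Results}\label{sec:results}

For $V\in C^2(\RR^d)$ with $\int e^{-V}<\infty$, let $\pi_V$ be the probability law with density proportional to $e^{-V}$. Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\Phi$ for the standard normal distribution function. Let $\cI_d(\kappa)$ be the set of potentials $V$ such that $\nabla V(0)=0$, $\|\nabla^2V\|\le\kappa$ on $\RR^d$, and
\begin{equation}\label{eq:iso}
\pi_V(A^t)\ge\Phi\big(\Phi^{-1}(\pi_V(A))+t\big)\qquad\text{for all Borel $A$ and $t>0$,}
\end{equation}
where $A^t$ is the open $t$-neighbourhood of $A$. Let $\cV_d(\kappa)$ be the set of $V$ with $\nabla V(0)=0$ and $I_d\preceq\nabla^2V\preceq\kappa I_d$. Then $\cV_d(\kappa)\subset\cI_d(\kappa)$, and~\eqref{eq:iso} implies the logarithmic Sobolev and Poincar\'e inequalities with constant one, see~\cite[Sec.~8.5]{BGL}. The origin is a known stationary point, so no optimisation problem is hidden in the model.

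\begin{defin}
An \textbf{$n$-point method} draws a random seed, evaluates $V$ at $n$ points, each a measurable function of the seed and the earlier values, and returns a measurable function $\hat\theta$ of the seed and all the values. For a class $\cF$ of potentials and a functional $\theta$, the \textbf{minimax risk} is
$$R_n(\theta,\cF):=\inf_{\hat\theta}\sup_{V\in\cF}\EE\big[(\hat\theta-\theta(V))^2\big],$$
where the infimum is over all $n$-point methods. If $\theta(V)=\pi_V(f)$, we write $R_n(f,\cF)$.
\end{defin}

Throughout, $\ell:=\log n/\log d$, so that $\ell\le K$ for budgets $n\le d^K$. All lower bounds on $R_n$ are proved in a stronger form: for each method there is a $V\in\cF$ for which the squared error is at least the stated quantity with probability at least $1/4$.

\begin{thm}\label{thm:main}
There exist absolute constants $c,C,d_0>0$ such that the following holds for all $d\ge d_0$ and $2\le\kappa\le d$.
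\begin{enumerate}[(a)]
\item If $\kappa d\le n\le\exp(d^{1/3})$, then
$$R_n\big(x_1,\cI_d(\kappa)\big)\ge\frac{c}{\ell^{14}}\cdot\frac{\kappa d}{n}.$$
\item If $n\ge C\kappa d\log d$, $V\in\cI_d(\kappa)$ and $f$ is $1$-Lipschitz, then the average of $f$ over the second half of an RWM run of length $n$, with initial law $N(0,I_d/(2\kappa))$ and proposal covariance $I_d/(\kappa d)$, has mean square error at most $C\kappa d/n$.
\end{enumerate}
\end{thm}

Part (b) is essentially contained in~\cite{ALPW}. Part (a), proved in Section~\ref{subsec:main}, is new. It matches (b) up to a constant for polynomial budgets, and up to a power of $\log n$ for far larger ones.

The next result is local. Fix a known $V_0\in\cV_d(\kappa)$, put $\pi_0:=\pi_{V_0}$, and let
$$0<\beta\le1/2,\qquad \beta\le\Lambda\le\beta\sqrt d.$$
Define $\cN=\cN(V_0,\beta,\Lambda)$ to be the set of potentials $V_0+\Psi$ with $\Psi\in C^2(\RR^d)$ and
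\begin{equation}\label{eq:nbhd}
\nabla\Psi(0)=0,\qquad\|\nabla^2\Psi(x)\|\le\beta,\qquad|\nabla\Psi(x)|\le\Lambda\big(1+|x|/\sqrt d\big)\qquad\forall x\in\RR^d.
\end{equation}
If $\Lambda=\beta\sqrt d$, the third condition follows from the first two. This is the case in~\eqref{eq:rate2}.

\begin{thm}\label{thm:local}
For $\kappa\ge1$ and $v_0>0$ there exist $c,C,d_0>0$ such that the following holds for all $d\ge d_0$, $V_0\in\cV_d(\kappa)$ and $\beta,\Lambda$ as above.
\begin{enumerate}[(a)]
\item If $f$ is $1$-Lipschitz, $\Var_{\pi_0}(f)\ge v_0$ and $d\le n\le\exp(d^{1/3})$, then
$$R_n(f,\cN)\ge\frac{c}{\ell^{14}}\cdot\frac{\beta^2(1+\Lambda^2)}{n}.$$
\item If $V_0(x)=\sum_{i=1}^dU(x_i)$, $f$ is a $1$-Lipschitz function of $x_1$ and $n\ge Cd\log d$, then
$$R_n(f,\cN)\le C\,\frac{\beta^2(1+\Lambda^2)}{n}.$$
\end{enumerate}
\end{thm}

\begin{rema}\label{rem:logconcave}
Part (a) holds around every well-conditioned log-concave target and for every non-degenerate Lipschitz observable. Take $V_0=(\kappa+1)|x|^2/4$, $\beta=\min\{1,\kappa-1\}/2$ and $\Lambda=\beta\sqrt d$. Then $\cN\subset\cV_d(\kappa)$. Hence, for any fixed $\kappa>1$, the order $d/n$ attained by RWM is also the minimax rate on the log-concave class $\cV_d(\kappa)$.
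\end{rema}

The estimator in part (b) uses the following kernel $Q$. From the state $x$, draw $y\sim N(x,hI_d)$, propose $x'$ from the law
$$\pi_{0,y}(dx')\propto\exp\big(-V_0(x')-|x'-y|^2/(2h)\big)\,dx',$$
and accept it with probability $1\wedge e^{\Psi(x)-\Psi(x')}$. One step costs one evaluation. The kernel is not new. For Gaussian $\pi_0$ it is the preconditioned Crank--Nicolson algorithm~\cite{CRSW} in the auxiliary variable form of~\cite{TP}, and it is a Metropolis-within-Gibbs version of the proximal sampler~\cite{LST}. We need the following bound for it.

\begin{prop}\label{prop:sampler}
Let $V\in\cN$, $\pi=\pi_V$ and $h=1/(128(1+\Lambda^2))$. Let $(X_i)$ be a stationary chain with kernel $Q$, and let $g\in C^1(\RR^d)$ have a gradient of polynomial growth. Then, with an absolute constant $C$,
$$\Var\Big(\frac1N\sum_{i=1}^Ng(X_i)\Big)\le C\,\frac{1+\Lambda^2}{N}\,\|\nabla g\|_{L^4(\pi)}^2\qquad\text{for all $N\ge1$.}$$
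\end{prop}

For convex $\Lambda$-Lipschitz $\Psi$, a cost of $\Lambda^2$ evaluations per sample, up to logarithms, was obtained by a different algorithm in~\cite{GopiLL}. Proposition~\ref{prop:sampler} has no logarithms, which is needed to match Theorem~\ref{thm:local}(a).

The lower bounds limit the asymptotic variance of every control variate.

\begin{cor}\label{cor:cv}
Fix an integer $K\ge3$. Consider a scheme that spends at most $d^K$ evaluations on constructing a random function $g\in L^2(\pi_V)$ with $\pi_V(g)=0$. Suppose that each value of $g$, or an unbiased estimate of it using fresh randomness, then costs at most $n_{\rm cv}\le d^K$ evaluations. Let $\hat\sigma^2$ be the asymptotic variance of the average of $f+g$ along a stationary RWM chain with normal proposals. For large $d$, in the settings of Theorems~\ref{thm:main}(a) and~\ref{thm:local}(a) respectively,
$$\sup_{V\in\cI_d(\kappa)}\EE\hat\sigma^2\ge\frac{c\,\kappa d}{1+n_{\rm cv}}\qquad\text{and}\qquad\sup_{V\in\cN}\EE\hat\sigma^2\ge\frac{c\,\beta^2(1+\Lambda^2)}{1+n_{\rm cv}},$$
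where $c>0$ now also depends on $K$.
\end{cor}

The same construction settles the normalising constant. Let $\theta_Z(V):=\log\int e^{-V}$.

\begin{thm}\label{thm:evidence}
For $\kappa\ge2$ there exist $c,C,d_0>0$ such that, for $d\ge d_0$ and $d^2\le n\le\exp(d^{1/3})$,
$$\frac{c}{\ell^{12}}\cdot\frac{d^2}{n}\le R_n\big(\theta_Z,\cV_d(\kappa)\big)\le C\,\frac{d^2}{n}.$$
\end{thm}

\section{Discussion}\label{sec:discussion}

\subsection{Stronger oracles}
The lower bounds are not tied to point evaluations.

\begin{prop}\label{prop:oracles}
Fix $k,K\ge1$ and let $n\le d^K$. The lower bounds in Theorems~\ref{thm:main}, \ref{thm:local} and~\ref{thm:evidence} extend as follows, with $c$ and $d_0$ depending also on $k$ and $K$.
\begin{enumerate}[(a)]
\item They hold if each query returns the entire restriction of $V$ to an affine subspace of dimension $k$ chosen by the method.
\item They hold with $n$ replaced by $(d+1)n$ if each query returns $V(x)$ and $\nabla V(x)$.
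\end{enumerate}
\end{prop}

Part (a) covers Gibbs samplers with exact conditionals on blocks of bounded size, hit-and-run, slice sampling along lines, partial derivatives, and Rao--Blackwellised versions of all of these.

By part (b), $n\ge\kappa$ gradient evaluations leave a risk of order at least $\kappa/n$ on $\cI_d(\kappa)$. So no non-reversible or momentum-based method reduces the dependence on $\kappa$ to $\sqrt\kappa$ on this class. In the other direction, for every $\nu>0$, a sample of polynomial total variation accuracy can be drawn with $O(\kappa d^\nu)$ gradient evaluations~\cite{Ope,GYH}. The factor $d$ in~\eqref{eq:rate1} is therefore, up to $d^{o(1)}$, the price of working without gradients. Part (b) also shows that estimating the normalising constant to relative accuracy $\eta$ takes at least a multiple of $d/\eta^2$ gradient evaluations, when $1/\eta$ is polynomial in $d$.

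\subsection{Changes of measure from a product target}
It was proposed in~\cite[Sec.~3.1.5]{MV} to treat $\pi\propto e^{-\Psi}\pi_0$ by solving the Poisson equation for $\pi_0$, and it was asked which assumptions on $\Psi$ guarantee a gain. In the setting of Theorem~\ref{thm:local}(b) the answer is as follows. After a one-parameter tilt of the marginal, that solution gives an observable with the same mean as $f$ and variance $O(\beta^2)$, see~\eqref{eq:gmu} and~\eqref{eq:gradg} below. Along an RWM chain its asymptotic variance is $O(\beta^2d)$. Along the chain $Q$ it is $O(\beta^2(1+\Lambda^2))$, and this cannot be improved. So the Hessian bound on $\Psi$ sets the gain from the control variate, while the gradient bound sets the cost of sampling. The variance per evaluation is bounded in $d$ exactly when $\beta\Lambda$ is.

\subsection{What remains open}
The lower bounds are worst-case statements, and structured models may be easier. On the log-concave class $\cV_d(\kappa)$ we determine the dependence on $d$ and $n$, but not on $\kappa$. On $\cI_d(\kappa)$ we do not treat $\kappa>d$. The upper bounds for expectations need a burn-in that is longer, by a factor $\log d$, than the budget at which the lower bounds begin. Finally, the powers of $\ell$ have not been optimised, and we do not know whether learning the target can gain a power of $\ell$.

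\section{Proofs}\label{sec:proofs}

Throughout this section $d$ is sufficiently large. Section~\ref{subsec:outline} introduces the random fields and states the three facts about them that we use. Sections~\ref{subsec:main} and~\ref{subsec:local} prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:local}. Section~\ref{subsec:upper} proves the upper bounds, and Section~\ref{subsec:rest} the remaining statements.

\subsection{Outline of the proof of the lower bounds}\label{subsec:outline}

Let $d\le n\le\exp(d^{1/3})$ and $m\in\{d-1,d\}$. Let $\pi_0$ be a law on $\RR^m$ with potential in $\cV_m(\kappa_0)$ and mean $\bar x$. Constants in this subsection depend only on $\kappa_0$. Put
$$\eps:=\frac1{10\sqrt n},\qquad p:=\Big\lceil\frac{40\log n}{\log m}\Big\rceil,\qquad r:=\sqrt{\frac{m}{4e\kappa_0}}.$$
Then $40\le p\le\min\{42\ell,\sqrt m\}$ and $m^{-p/5}\le n^{-8}$. Fix a smooth $\chi:\RR\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$, and define
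$$\phi(x):=\chi\Big(\frac{|x|}r\Big)\chi\Big(\frac{|x-\bar x|}r\Big)\frac{x-\bar x}{|x-\bar x|},\qquad v(x):=|\phi(x)|^{2p}.$$
The map $\phi$ is smooth and vanishes near the origin. We have $v\le1$, with equality outside the set $B:=\{|x|<r\}\cup\{|x-\bar x|<r\}$.

Call a $2\times2$ covariance matrix $\Sigma$ \emph{admissible} if the Hilbert--Schmidt norm of $\Sigma-I_2$ is at most $1/(4\sqrt n)$. Under $\PP_\Sigma$, let $T,T'\in(\RR^m)^{\otimes p}$ be tensors whose $m^p$ pairs of corresponding entries are IID with law $N(0,\Sigma)$. Define
$$F(x):=\langle T,\phi(x)^{\otimes p}\rangle,\qquad G(x):=\langle T',\phi(x)^{\otimes p}\rangle.$$
The first fact is that these fields are very flat.

\begin{prop}\label{prop:reg}
We have $\pi_0(B)\le2^{1-m}$, $|\nabla v|\le Cp/\sqrt m$ and $\|\nabla^2v\|\le Cp^2/m$. There is an event $\Omega$, with $\PP_\Sigma(\Omega)\ge1-4e^{-m}$ for every admissible $\Sigma$, on which
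$$|F|\le Cp\sqrt m,\qquad|\nabla F|\le Cp^2,\qquad\|\nabla^2F\|\le Cp^3/\sqrt m\qquad\text{on $\RR^m$,}$$
and the same bounds hold for $G$.
\end{prop}

The second fact is that integrals of their exponentials are almost deterministic. Let $\varsigma(t):=\sin t+\cos t-1$. For $a\ge0$, $0\le b\le1/6$ and a measurable $\psi$ with $|\psi|\le1$, put
\begin{equation}\label{eq:W}
W(x):=e^{aF(x)-a^2v(x)/2}\big(1+b\,\psi(x)\,\varsigma(G(x))\big).
\end{equation}
The last factor lies in $[1/2,3/2]$.

\begin{prop}\label{prop:self}
There exists $c_0\in(0,1]$ with the following properties.
\begin{enumerate}[(a)]
\item If $a\le2c_0\sqrt m$, $\Sigma$ is admissible, $\Sigma_{11}=1$ and $g\in L^2(\pi_0)$, then
$$\Var\big(\pi_0(gW)\big)\le C(a+b)^2n^{-8}\pi_0(g^2).$$
\item If $a\le c_0\sqrt m$ and the entries of $T$ are IID $N(0,1+\delta)$ with $|\delta|\le\eps$, then
$$\PP\Big[\big|\log\pi_0\big(e^{aF-a^2v/2}\big)-a^2\delta/2\big|>1/n\Big]\le n^{-4}.$$
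\end{enumerate}
\end{prop}

The third fact is that $\Sigma$ cannot be learned. A \emph{measurement} is the observation of a pair $(\langle T,M\rangle,\langle T',M\rangle)$, for a tensor $M$ chosen by the observer. In each of our constructions the potential $V$ is a function of $(T,T')$, and the value of $V$ at any point is determined by one measurement.

\begin{prop}\label{prop:test}
Let $\Sigma_0=I_2$, let $\Sigma_1$ be admissible and let $t_1-t_0\ge\Delta>0$. Suppose that
$$\PP_{\Sigma_i}\big[V\in\cF,\ |\theta(V)-t_i|\le\Delta/4\big]\ge7/8\qquad\text{for $i=0,1$.}$$
Then, for any randomised estimator $\hat\theta$ based on $n$ adaptive measurements, there is a realisation of $(T,T')$ for which $V\in\cF$ and $|\hat\theta-\theta(V)|\ge\Delta/4$ with probability at least $1/4$.
\end{prop}

These propositions are proved in Sections~\ref{subsec:fields} and~\ref{subsec:meas}. It remains to build potentials for which $\Delta$ is large. Below, $c_*\in(0,1)$ is a sufficiently small constant depending only on $\kappa_0$.

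\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{subsec:main}

For $\kappa<20$ the claim follows from Theorem~\ref{thm:local}(a) and Remark~\ref{rem:logconcave}, since $\cV_d(2)\subset\cI_d(\kappa)$. Assume $\kappa\ge20$. Take $m=d-1$, let $\pi_0$ be standard normal, and write $x=(u,z)\in\RR\times\RR^m$. With $a:=c_*\sqrt d/p^3$ and $\omega:=\sqrt{\kappa/(2d)}$, define
\begin{align*}
H(\vartheta,w)&:=a\big(F(w)\cos\vartheta+G(w)\sin\vartheta\big)-a^2v(w)/2,\\
V(u,z)&:=5u^2+\kappa|z|^2/4-H\big(\omega u,\sqrt{\kappa/2}\,z\big).
\end{align*}
Let $\Sigma$ have unit diagonal and off-diagonal entry $s\in\{0,\eps\}$. Both choices are admissible.

\smallskip\noindent\emph{Step 1: smoothness.} Since $H(\vartheta,w)=0$ for $w$ near the origin, $\nabla V(0)=0$. On $\Omega$, the Hessian of $(t,w)\mapsto H(t/\sqrt d,w)$ has norm at most $C(ap^3/\sqrt d+a^2p^2/d)\le1/4$. The last term of $V$ is this function evaluated at $\sqrt{\kappa/2}\,x$, so its Hessian has norm at most $\kappa/8$. Hence
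\begin{equation}\label{eq:blocks}
\|\nabla^2V\|\le\kappa,\qquad\nabla_z^2V\succeq(3\kappa/8)I_m,\qquad|\partial_u\nabla_zV|\le\kappa/8\qquad\text{on $\Omega$.}
\end{equation}

\smallskip\noindent\emph{Step 2: the marginal.} The density $\gamma$ of $u$ under $\pi_V$ is proportional to $e^{-5u^2}Z(\omega u)$, where $Z(\vartheta):=\pi_0(e^{H(\vartheta,\cdot)})$. For fixed $\vartheta$, the entries of $T\cos\vartheta+T'\sin\vartheta$ are IID $N(0,1+s\sin2\vartheta)$. By Proposition~\ref{prop:self}(b), the $2\pi$-periodic function
$$E(\vartheta):=\log Z(\vartheta)-\tfrac12a^2s\sin2\vartheta$$
satisfies $\PP[|E(\vartheta)|>1/n]\le n^{-4}$. On $\Omega$ we have $|E'|\le Cap\sqrt d+a^2\le d$. Take a union bound over a grid in $[0,2\pi]$ with mesh at most $1/(dn)$ and at most $7n^2$ points. It shows that, with probability at least $7/8$, the event $\Omega$ occurs and $|E|\le2/n$ everywhere. We work on this event. Then
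\begin{equation}\label{eq:marginal}
e^{-4/n}\le\gamma/\gamma_s\le e^{4/n},\qquad\text{where}\quad\gamma_s(u)\propto\exp\big(-5u^2+\tfrac12a^2s\sin(2\omega u)\big)
\end{equation}
is a probability density. Since $\kappa^2\le\kappa d\le n$, we have $2a^2\eps\omega^2\le\kappa\eps\le1$, and so $-(\log\gamma_s)''\ge9$.

\smallskip\noindent\emph{Step 3: isoperimetry.} By~\eqref{eq:blocks} and~\eqref{eq:marginal}, Lemma~\ref{lem:iso} below applies with $\alpha=3\kappa/8\ge7$. Hence $\pi_V$ satisfies~\eqref{eq:iso}, and $V\in\cI_d(\kappa)$.

\smallskip\noindent\emph{Step 4: the mean.} The density $\gamma_0$ has mean $t_0=0$. Let $t_1$ be the mean of $\gamma_\eps$. Integration by parts gives
$$10\,t_1=a^2\eps\omega\int\cos(2\omega u)\,\gamma_\eps(u)\,du.$$
As $a^2\eps\omega\le\eps\sqrt{\kappa d}\le1/10$, we get $|t_1|\le1/100$. The variance of $\gamma_\eps$ is at most $1/9$, so its second moment is at most $1/2$. Since $\kappa\le d$, we have $\cos(2\omega u)\ge1-u^2$. Therefore
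$$t_1\ge\Delta:=a^2\eps\omega/20\ge c\,p^{-6}\sqrt{\kappa d/n}.$$
By~\eqref{eq:marginal}, $\pi_V(x_1)$ differs from the mean of $\gamma_s$ by at most $5/n$. This is less than $\Delta/4$, because $p\le42\log n$. Proposition~\ref{prop:test} and the bound $p\le42\ell$ complete the proof.\qed

\subsection{Proof of Theorem~\ref{thm:local}(a)}\label{subsec:local}

Take $m=d$, $\kappa_0=\kappa$ and $\pi_0=\pi_{V_0}$. We may assume $\pi_0(f)=0$, so that $\pi_0(f^2)\le1$ by the Poincar\'e inequality. Lemma~\ref{lem:psi} below provides $\psi\in C^2(\RR^d)$ with
$$\pi_0(\psi)=0,\qquad\max\{|\psi|,|\nabla\psi|,\|\nabla^2\psi\|\}\le1,\qquad\delta:=\pi_0(f\psi)\ge cv_0^4.$$
Define $W$ by~\eqref{eq:W} and put $\Psi:=-\log W$ and $V:=V_0+\Psi$, with
$$a:=\frac{c_*\Lambda}{p^3},\qquad b:=\frac{c_*\beta}{p^4},\qquad\Sigma=\begin{pmatrix}1&s\\s&1-2s\end{pmatrix},\quad s\in\{0,\eps\}.$$
Both matrices are admissible, since $\sqrt6\,\eps\le1/(4\sqrt n)$. As $\varsigma(0)=0$, the function $\Psi$ vanishes near the origin. On $\Omega$, Proposition~\ref{prop:reg} and the chain rule give
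$$|\nabla\Psi|\le C\Big(ap^2+\frac{a^2p}{\sqrt d}+bp^2\Big)\le\Lambda,\qquad\|\nabla^2\Psi\|\le C\Big(\frac{ap^3}{\sqrt d}+\frac{a^2p^2}d+bp^4\Big)\le\beta,$$
where we used $\beta\le\Lambda\le\beta\sqrt d$. So $V\in\cN$ on $\Omega$.

Weighting $\PP_\Sigma$ by $e^{aF(x)-a^2v(x)/2}$ changes the law of $G(x)$ to $N(asv(x),(1-2s)v(x))$. Hence $|\EE W(x)-1|\le3b$ for all $x$, and for $x\notin B$ we have
$$\EE W(x)=1+b\,\psi(x)\,\lambda_s,\qquad\lambda_s:=e^{s-1/2}\big(\sin(as)+\cos(as)\big)-1.$$
Since $\pi_0(B)\le2^{1-d}$, the Cauchy--Schwarz inequality gives
$$|\EE\pi_0(W)-1|\le b/n^2\qquad\text{and}\qquad|\EE\pi_0(fW)-b\delta\lambda_s|\le b/n^2.$$
We have $a\le bp\sqrt d\le bn$. So, by Proposition~\ref{prop:self}(a), both $\pi_0(W)$ and $\pi_0(fW)$ have standard deviation at most $Cb/n^3$. By Chebyshev's inequality, with probability at least $7/8$ we have $V\in\cN$ and
\begin{equation}\label{eq:localmean}
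\big|\pi_V(f)-b\delta\lambda_s\big|=\Big|\frac{\pi_0(fW)}{\pi_0(W)}-b\delta\lambda_s\Big|\le\frac{Cb}{n^2}.
\end{equation}
Now $a\eps\le1/2$, and $\sin t+\cos t\ge1+t/2$ on $[0,1/2]$. Thus
$$\lambda_\eps-\lambda_0\ge e^{-1/2}(\eps+a\eps/2)\ge(1+a)\eps/4.$$
Put $\Delta:=b\delta(1+a)\eps/4$. The right-hand side of~\eqref{eq:localmean} is at most $\Delta/4$ for large $d$, and
$$\Delta^2\ge c\,\delta^2p^{-14}\beta^2(1+\Lambda^2)/n.$$
Proposition~\ref{prop:test} concludes the proof.\qed

\subsection{Proofs of the upper bounds}\label{subsec:upper}

We first record what is needed about RWM.

\begin{lem}[essentially \cite{ALPW}]\label{lem:rwm}
Let $\kappa\ge2$, $V\in\cI_d(\kappa)$ and $\nu:=N(0,I_d/(2\kappa))$. The RWM kernel $P$ with proposal covariance $I_d/(\kappa d)$ is positive and has spectral gap at least $c/(\kappa d)$. For $\eta\in(0,1)$, we have $\chi^2(\nu P^N,\pi_V)\le\eta$ whenever $N\ge C\kappa d\log(\kappa d/\eta)$. The constants are absolute.
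\end{lem}

\begin{proof}
Write $\pi=\pi_V$. Any RWM kernel with normal proposals is positive, because $\pi(x)\wedge\pi(y)$ and the normal density of $x-y$ are positive definite kernels, and hence so is their product.

With probability $1/2$, independently of its length, the proposed increment $\xi$ satisfies $\langle\nabla V(x),\xi\rangle\le0$. In that case $V$ increases by at most $\kappa|\xi|^2/2$, which has mean $1/2$. So the acceptance probability is at least $e^{-1/2}/2$ at every point. By~\cite[Secs~3 and~4]{ALPW}, this and~\eqref{eq:iso} imply that the conductance profile satisfies
$$\mathsf C(t):=\inf_{0<\pi(A)\le t}\frac{(\pi\otimes P)(A\times A^c)}{\pi(A)}\ge c\min\Big\{1,\sqrt{\frac{\log(1/t)}{\kappa d}}\Big\},\qquad0<t\le\tfrac12.$$
Cheeger's inequality gives the spectral gap. By~\cite[Sec.~2]{ALPW}, if $u_0\ge8$ bounds $\chi^2(\nu,\pi)$, then $\chi^2(\nu P^N,\pi)\le\eta$ as soon as
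$$N\ge2+4\int_{4/u_0}^{1/2}\frac{dt}{t\,\mathsf C(t)^2}+\frac{\log(8/\eta)}{\mathsf C(1/2)^2}.$$
It remains to check that $u_0=e^{3\kappa d}$ is such a bound. The function $L:=\log(d\nu/d\pi)$ is concave, has its maximum at $0$, and satisfies $|\nabla L(x)|\le3\kappa|x|$. The logarithmic Sobolev inequality gives $\nu(L)\le\nu(|\nabla L|^2)/2\le9\kappa d/4$. Hence $L(0)\le\nu(L)+3\kappa\nu(|x|^2)/2\le3\kappa d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:rwm}, after half of the run the $\chi^2$-divergence from $\pi_V$ is at most $n^{-2}$. Apply Lemma~\ref{lem:avg} below, the bound on the spectral gap, and the Poincar\'e inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sampler}]
Assume $\pi(g)=0$ and write $\|\cdot\|_4$ for the norm in $L^4(\pi)$. Let $X\sim\pi$ and $Y\sim N(X,hI_d)$. The conditional law $\pi_y$ of $X$ given $Y=y$ has a $(1/h+1/2)$-strongly convex potential. Let $X'$ be a conditionally independent copy of $X$ given $Y$. Let $\Gamma$ be the kernel of the move from $X$ to $X'$, that is, the proximal sampler. Put
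$$w_y:=d\pi_y/d\pi_{0,y}=e^{-\Psi}\pi_y(e^\Psi).$$
Given $Y=y$, the kernel $Q$ performs an independence Metropolis step for $\pi_y$ with proposal $\pi_{0,y}$. So $Q$ is $\pi$-reversible. With $\mathrm du:=u(X)-u(X')$, the two Dirichlet forms are
\begin{equation}\label{eq:forms}
\cE_\Gamma(u,u')=\tfrac12\EE[\mathrm du\,\mathrm du'],\qquad\cE_Q(u,u)=\tfrac12\EE\Big[\frac{(\mathrm du)^2}{w_Y(X)\vee w_Y(X')}\Big].
\end{equation}

\smallskip\noindent\emph{The weights.} By~\cite[Thm~2.1]{BG}, a law with a $(1/h)$-strongly convex potential satisfies $\EE e^{u-\EE u}\le\EE e^{h|\nabla u|^2}$. Apply this to $\pi_y\otimes\pi_y$ and $u=2\Psi(x')-2\Psi(x)$. Together with the inequalities of Jensen and Cauchy--Schwarz and with~\eqref{eq:nbhd}, it gives
$$\EE[w_Y(X)^2]\le\EE e^{2\Psi(X')-2\Psi(X)}\le\pi\big(e^{8h|\nabla\Psi|^2}\big)\le e^{1/8}\pi\big(e^{|x|^2/(8d)}\big).$$
The density of $\pi$ with respect to $N(0,2I_d)$ is non-increasing along rays from the origin. Hence $\pi(e^{|x|^2/8})\le2^{d/2}$, and Jensen's inequality yields $\EE[w_Y(X)^2]\le e^{1/8}\sqrt2\le2$.

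\smallskip\noindent\emph{The Poisson equation for $\Gamma$.} We have $\nabla_y\pi_y(g)=\Cov_{\pi_y}(g,x)/h$. By the Poincar\'e inequality for $\pi_y$, the norm of this vector is at most $(1+h/2)^{-1}\pi_y(|\nabla g|^2)^{1/2}$. Averaging over $y\sim N(x,hI_d)$ gives $|\nabla\Gamma g|^2\le(1+h/2)^{-2}\Gamma(|\nabla g|^2)$, and so
$$\|\nabla\Gamma g\|_4\le(1+h/2)^{-1}\|\nabla g\|_4.$$
By iteration, $\Gamma^Jg\to0$ in $L^2(\pi)$, and $\hat g_J:=\sum_{j<J}\Gamma^jg$ satisfies $\|\nabla\hat g_J\|_4\le3\|\nabla g\|_4/h$. Lemma~\ref{lem:avg}(c), applied to $\pi_y$, gives
$$\EE[(\mathrm d\hat g_J)^4]^{1/2}\le20h\|\nabla\hat g_J\|_4^2\le180\|\nabla g\|_4^2/h.$$

\smallskip\noindent\emph{Comparison.} Let $u\in L^2(\pi)$. By~\eqref{eq:forms}, the Cauchy--Schwarz inequality and the exchangeability of $X$ and $X'$,
$$\cE_\Gamma(\hat g_J,u)^2\le\cE_Q(u,u)\,\EE\big[(\mathrm d\hat g_J)^2w_Y(X)\big]\le S\,\cE_Q(u,u),\qquad S:=255\|\nabla g\|_4^2/h.$$
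Since $(I-\Gamma)\hat g_J=g-\Gamma^Jg$, letting $J\to\infty$ gives $\pi(gu)^2\le S\,\cE_Q(u,u)$. For $u=(\eta+I-Q)^{-1}g$ with $\eta>0$, we have $\cE_Q(u,u)\le\pi(gu)$, and hence $\pi(gu)\le S$. Let $\eta\downarrow0$ and apply Lemma~\ref{lem:avg}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
Let $\pi=\pi_V$. For $\mu\in\RR$, let $\rho_\mu$ be the density on $\RR$ proportional to $e^{-U(t)-\mu t}$, and put
$$k_\mu(t):=\frac1{\rho_\mu(t)}\int_{-\infty}^t\big(\rho_\mu(f)-f(z)\big)\rho_\mu(z)\,dz.$$
This is the derivative of the solution of the Poisson equation used in~\cite{MV}, for the tilted marginal $\rho_\mu$. It satisfies $k_\mu'-(U'+\mu)k_\mu=\rho_\mu(f)-f$. Lemma~\ref{lem:stein} below gives $|k_\mu|\le1$ and $|k_\mu'|\le2(\kappa+1)$. Integration by parts shows that $k_\mu'(x_1)-k_\mu(x_1)\partial_1V(x)$ has mean zero under $\pi$. Adding this control variate to $f$ produces
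\begin{equation}\label{eq:gmu}
g_\mu(x):=\rho_\mu(f)+k_\mu(x_1)\big(\mu-\partial_1\Psi(x)\big),\qquad\pi(g_\mu)=\pi(f).
\end{equation}
The function $\partial_1\Psi$ is $\beta$-Lipschitz, and $\pi$ has Poincar\'e constant at most $2$. With $\mu_*:=\pi(\partial_1\Psi)$, Lemma~\ref{lem:avg}(c) gives $\|\partial_1\Psi-\mu_*\|_{L^4(\pi)}\le C\beta$. Hence
\begin{equation}\label{eq:gradg}
\|\nabla g_\mu\|_{L^4(\pi)}\le C\big(\beta+|\mu-\mu_*|\big).
\end{equation}
Let $D(x):=\sqrt n\,\big(\Psi(x+e_1/\sqrt n)-\Psi(x)\big)$, where $e_1$ is the first basis vector. Then $|D-\partial_1\Psi|\le\beta/\sqrt n$.

The method is as follows. Since $V(\sqrt2\,\cdot)\in\cV_d(2\kappa+1)$, Lemma~\ref{lem:rwm} applies after rescaling. Two independent RWM runs, with at most $n/8$ evaluations each, produce points $X^\circ$ and $X_1$ whose laws have $\chi^2$-divergence at most $n^{-2}$ from $\pi$. Put $\mu:=D(X^\circ)$. Run the kernel $Q$ from $X_1$ to obtain $X_1,\dots,X_N$, where $N:=\lfloor n/4\rfloor$, and return
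$$\rho_\mu(f)+\frac1N\sum_{i=1}^Nk_\mu(X_{i,1})\big(\mu-D(X_i)\big).$$
This uses at most $n$ evaluations.

The output is within $\beta/\sqrt n$ of the average of $g_\mu$ along the chain. Conditionally on $\mu$, Proposition~\ref{prop:sampler}, Lemma~\ref{lem:avg}(b,c) and~\eqref{eq:gradg} bound the mean square error of that average by
$$C(1+\Lambda^2)\big(\beta^2+|\mu-\mu_*|^2\big)/n.$$
Finally, Lemma~\ref{lem:avg}(b) with $N=1$ gives $\EE|\mu-\mu_*|^2\le C\beta^2$.
\end{proof}

\subsection{Proofs of the remaining statements}\label{subsec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:cv}]
Suppose $\EE\hat\sigma^2\le S$ for every target in the class, and put $N:=d^K$. Construct $g$. Independently, spend $N$ evaluations on the burn-in of Lemma~\ref{lem:rwm}, which ends within total variation distance $1/16$ of $\pi_V$. Then average $f+g$ over $N$ states of the given RWM chain. This is an $n$-point method with $n:=3(1+n_{\rm cv})N$, so $\ell\le3K$.

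The kernel is positive. By Lemma~\ref{lem:avg}(a), given $g$, the average along the stationary chain has variance at most $\hat\sigma^2/N$. Noise from unbiased estimation of $g$ adds the same amount to both sides of this bound. So the squared error exceeds $16S/N$ with probability at most $1/8$. The strong form of Theorem~\ref{thm:main}(a) forces $16S/N\ge c\kappa d/n$, and that of Theorem~\ref{thm:local}(a) forces $16S/N\ge c\beta^2(1+\Lambda^2)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evidence}]
For the lower bound, take $m=d$, $V_0=3|x|^2/4$, $a:=c_*\sqrt d/p^3$ and
$$V:=V_0-aF+a^2v/2,\qquad\Sigma=\mathrm{diag}(1+s,1),\quad s\in\{0,\eps\}.$$
On $\Omega$ we have $V\in\cV_d(2)$. By Proposition~\ref{prop:self}(b), $\theta_Z(V)$ is within $1/n$ of $\theta_Z(V_0)+a^2s/2$ with probability at least $1-n^{-4}$. Apply Proposition~\ref{prop:test} with $\Delta=a^2\eps/2$.

For the upper bound we use thermodynamic integration. Let $u:=V-|x|^2/2$. For $\lambda\in[0,1]$, let $\pi_\lambda$ have the potential $|x|^2/2+\lambda u\in\cV_d(\kappa)$. Then
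$$\theta_Z(V)=\frac d2\log(2\pi)-\int_0^1\pi_\lambda(u)\,d\lambda,\qquad\Big|\frac{d}{d\lambda}\pi_\lambda(u)\Big|=\Var_{\pi_\lambda}(u)\le Cd,$$
and $\|\nabla u\|^2_{L^4(\pi_\lambda)}\le Cd$, since $|\nabla u|\le\kappa|x|$. Let $J:=\lceil n^{1/3}\rceil$ and draw $\lambda_j$ independently and uniformly from $[(j-1)/J,j/J]$. The mean of the numbers $\pi_{\lambda_j}(u)$ estimates the integral with mean square error at most $Cd^2/J^3$.

Estimate each $\pi_{\lambda_j}(u)$ from the second half of an independent RWM run with $\lfloor n/J\rfloor$ evaluations. As $n\ge d^2$, the first half reduces the $\chi^2$-divergence to $n^{-2}$. By Lemmas~\ref{lem:rwm} and~\ref{lem:avg}, each estimate has conditional variance at most $Cd^2J/n$. By the Cauchy--Schwarz inequality, its conditional bias is at most $C\sqrt d/n$. Averaging over $j$ gives a total mean square error of at most $Cd^2/n$.
\end{proof}

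\begin{proof}[Proof of Proposition~\ref{prop:oracles}]
The lower bounds were proved for all estimators based on a given number of measurements. The values and gradients of $F$ and $G$ at a point are determined by $d+1$ measurements, which gives (b).

If $x$ ranges over an affine subspace of dimension $k$, then $\phi(x)$ lies in a linear space of dimension at most $k+1$. So the tensors $\phi(x)^{\otimes p}$ span a space of dimension at most $\binom{p+k}k$, and that many measurements determine the restriction of $V$. Apply the lower bounds with the budget $n':=\binom{p_*+k}kn$, where $p_*:=\lceil42(K+1)\rceil$. For large $d$ the corresponding degree $p$ is at most $p_*$, and (a) follows.
\end{proof}

\section{Technical results}\label{sec:technical}

Sections~\ref{subsec:fields} and~\ref{subsec:meas} use the notation of Section~\ref{subsec:outline}. The lemmas in Sections~\ref{subsec:isolem} and~\ref{subsec:elementary} stand on their own.

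\subsection{Gaussian tensor fields}\label{subsec:fields}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
The density of $\pi_0$ is at most $(\kappa_0/(2\pi))^{m/2}$, and a ball of radius $r$ has volume at most $(2\pi er^2/m)^{m/2}$. So such a ball has mass at most $2^{-m}$. The first two derivatives of $\phi$, as multilinear maps, have norms at most $C/r$ and $C/r^2$. This gives the bounds for $v=(|\phi|^2)^p$.

Let $\|T\|$ be the supremum of $|\langle T,y_1\otimes\dots\otimes y_p\rangle|$ over unit vectors $y_i$. The unit sphere has a $1/(2p)$-net with at most $(5p)^m$ points. Replacing the $y_i$ one at a time by net points shows that $\|T\|$ is at most twice the maximum over the net. Each term in that maximum is the absolute value of a centred normal variable with variance at most $2$. Hence
$$\PP_\Sigma\big[\|T\|>8p\sqrt m\big]\le2(5p)^{pm}e^{-4p^2m}\le2e^{-m},$$
and likewise for $T'$. Let $\Omega$ be the event that both norms are at most $8p\sqrt m$. By the product rule, $|F|\le\|T\|$, $|\nabla F|\le Cp\|T\|/r$ and $\|\nabla^2F\|\le Cp^2\|T\|/r^2$.
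\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:self}]
(a) Put $q(x,x'):=\langle\phi(x),\phi(x')\rangle\in[-1,1]$. Since $\phi(x)=0$ unless $|x-\bar x|\ge r/2$, we have $|q|\le(2/r)|\langle x-\bar x,\phi(x')\rangle|$. Gaussian concentration for $\pi_0$, applied with $x'$ fixed, gives
$$\pi_0^{\otimes2}(|q|>t)\le2e^{-c_1mt^2},\qquad c_1:=1/(32e\kappa_0).$$
Choose $c_0$ with $16c_0^2\le c_1/2$. Then
\begin{equation}\label{eq:overlap}
\pi_0^{\otimes2}\big(e^{4a^2q^2}\big)\le3,\qquad\pi_0^{\otimes2}\big(q^{4p}\big)\le2\Big(\frac{2p}{c_1m}\Big)^{2p}\le2m^{-4p/5},
\end{equation}
where the last step uses $p\le\sqrt m$ and that $m$ is large.

The vectors $\zeta:=(F(x),G(x))$ and $\zeta':=(F(x'),G(x'))$ have cross-covariance $q^p\Sigma$. By~\eqref{eq:W}, $W(x)=u_x(\zeta)$ for a smooth function $u_x$ on $\RR^2$ with
$$|\nabla u_x(\zeta)|\le C(a+b)e^{a\zeta_1-a^2v(x)/2}.$$
Let $\EE_\tau$ denote expectation under the normal law with the same marginals and cross-covariance $\tau q^p\Sigma$. The Gaussian interpolation formula yields
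\begin{align*}
\big|\Cov(W(x),W(x'))\big|&=\Big|q^p\int_0^1\EE_\tau\big\langle\nabla u_x(\zeta),\Sigma\nabla u_{x'}(\zeta')\big\rangle\,d\tau\Big|\\
&\le C(a+b)^2|q|^p\int_0^1e^{a^2\tau q^p}d\tau\le C(a+b)^2|q|^pe^{a^2q^2}.
\end{align*}
Integrate against $|g(x)g(x')|$ and apply the Cauchy--Schwarz inequality twice:
$$\Var\big(\pi_0(gW)\big)\le C(a+b)^2\pi_0(g^2)\,\pi_0^{\otimes2}\big(q^{4p}\big)^{1/4}\pi_0^{\otimes2}\big(e^{4a^2q^2}\big)^{1/4}.$$
The claim follows from~\eqref{eq:overlap} and $m^{-p/5}\le n^{-8}$.

(b) Let $\tilde W$ be defined by~\eqref{eq:W} with $b=0$, amplitude $a\sqrt{1+\delta}$ and the tensor $T/\sqrt{1+\delta}$. Then $\EE\tilde W(x)=1$ and
$$e^{aF-a^2v/2}=e^{a^2\delta/2}g\tilde W,\qquad g:=e^{a^2\delta(v-1)/2}.$$
We have $g=1$ outside $B$ and $g\le e^{\sqrt m}$ on $B$. So $|\pi_0(g)-1|\le n^{-2}$ and $\pi_0(g^2)\le2$. By part (a), $\pi_0(g\tilde W)$ has variance at most $Cn^{-7}$. Chebyshev's inequality at level $1/(4n)$ completes the proof.
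\end{proof}

\subsection{Adaptive measurements}\label{subsec:meas}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
We may assume that the tensors $M_1,\dots,M_n$ chosen by the estimator are orthonormal. Indeed, each can be replaced by its normalised component orthogonal to the earlier ones, or by any new orthogonal unit tensor if that component vanishes. This is possible since $n\le m^p$, and the original answers can be recovered by linearity.

In every orthonormal basis, the pairs of coordinates of $T$ and $T'$ are IID $N(0,\Sigma)$. By induction on $j$, conditionally on the seed and the first $j$ answers, the same is true in any orthonormal basis of the orthogonal complement of $M_1,\dots,M_j$. Hence the $n$ answers are IID $N(0,\Sigma)$ and independent of the seed. The estimator is a function of the seed and the answers, and this function does not depend on $\Sigma$.

Let $\lambda_1,\lambda_2\in[-1/4,1/4]$ be the eigenvalues of $\Sigma_1-I_2$. The relative entropy between the two laws of the answers is
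$$\frac n2\sum_{i=1}^2\big(\lambda_i-\log(1+\lambda_i)\big)\le\frac n2(\lambda_1^2+\lambda_2^2)\le\frac1{32}.$$
By Pinsker's inequality their total variation distance is at most $1/8$. The events $A_i:=\{|\hat\theta-t_i|\ge\Delta/2\}$ cover the sample space, so $\PP_{\Sigma_0}(A_0)+\PP_{\Sigma_1}(A_1)\ge7/8$. Thus $\PP_{\Sigma_i}(A_i)\ge7/16$ for some $i$. For this $i$, with probability at least $5/16$ we have both $V\in\cF$ and $|\hat\theta-\theta(V)|\ge\Delta/4$. Conditioning on $(T,T')$ gives the required realisation.
\end{proof}

\subsection{A criterion for Gaussian isoperimetry}\label{subsec:isolem}

\begin{lem}\label{lem:iso}
Let $V\in C^2(\RR\times\RR^m)$ have a bounded Hessian and satisfy $\nabla^2_zV\succeq\alpha I_m$ and $|\partial_u\nabla_zV|\le\alpha/3$ for some $\alpha\ge7$. Suppose that the density $\gamma$ of $u$ under $\pi_V$ satisfies $5/6\le\gamma/\gamma_*\le6/5$, where $\gamma_*$ is a probability density with $-(\log\gamma_*)''\ge9$. Then $\pi_V$ satisfies~\eqref{eq:iso}.
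\end{lem}

\begin{proof}
Let $\mathsf F$ and $\mathsf F_*$ be the distribution functions of $\gamma$ and $\gamma_*$. The function $\mathsf J:=\Phi'\circ\Phi^{-1}$ is concave, symmetric about $1/2$ and zero at $0$. Since $\min\{\mathsf F,1-\mathsf F\}\le\frac65\min\{\mathsf F_*,1-\mathsf F_*\}$, we have $\mathsf J(\mathsf F)\le\frac65\mathsf J(\mathsf F_*)$. The isoperimetric inequality for $\gamma_*$, applied to half-lines, reads $\gamma_*\ge3\mathsf J(\mathsf F_*)$. Hence $\gamma\ge2\mathsf J(\mathsf F)$. Therefore the map $S:=\mathsf F^{-1}\circ\Phi$, which sends $N(0,1)$ to $\gamma$, is $\frac12$-Lipschitz.

Let $\xi_0\in\RR$ and $\xi=(\xi_1,\dots,\xi_J)\in(\RR^m)^J$ be independent and standard normal. Put $u:=S(\xi_0)$, $z_0:=0$ and
$$z_j:=z_{j-1}-\eta\nabla_zV(u,z_{j-1})+\sqrt{2\eta}\,\xi_j,\qquad j=1,\dots,J.$$
For small $\eta>0$, the map $z\mapsto z-\eta\nabla_zV(u,z)$ is $(1-\eta\alpha)$-Lipschitz. Summing geometric series, we find that for two inputs
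$$|z_J-z_J'|\le|u-u'|/3+\sqrt{2/\alpha}\,|\xi-\xi'|.$$
So the squared Lipschitz constant of $(\xi_0,\xi)\mapsto(u,z_J)$ is at most $\frac14+\frac1{36}+\frac27<1$. By the Gaussian isoperimetric inequality, the law of $(u,z_J)$ satisfies~\eqref{eq:iso}.

Given $u$, the sequence $(z_j)$ is the unadjusted Langevin algorithm for a strongly convex potential with Lipschitz gradient. As $\eta\to0$ and $J\eta\to\infty$, the law of $z_J$ converges weakly to the conditional law of $z$ under $\pi_V$, see e.g.~\cite{DM}. Hence the law of $(u,z_J)$ converges weakly to $\pi_V$. Inequality~\eqref{eq:iso} passes to weak limits, by the portmanteau theorem applied to the open set $A^\delta$ and the closure of $A^{t}$, with $\delta\downarrow0$.
\end{proof}

\subsection{Ergodic averages and auxiliary functions}\label{subsec:elementary}

\begin{lem}\label{lem:avg}
Let $(X_i)$ be a $\pi$-reversible chain, let $g\in L^2(\pi)$ with $\pi(g)=0$ have spectral measure $E_g$, and put $\bar g:=N^{-1}\sum_{i=1}^Ng(X_i)$.
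\begin{enumerate}[(a)]
\item In stationarity, $N\EE_\pi\bar g^2\le2\int(1-\lambda)^{-1}E_g(d\lambda)$. If the kernel is positive, then $N\EE_\pi\bar g^2$ is non-decreasing in $N$.
\item If $X_1\sim\nu$ and $\chi^2(\nu,\pi)\le\eta^2$, then $\EE_\nu\bar g^2\le\EE_\pi\bar g^2+\eta\|g\|_{L^4(\pi)}^2$.
\item If $\pi$ has Poincar\'e constant $C_P$, then $\|g\|_{L^4(\pi)}^2\le5C_P\|\nabla g\|_{L^4(\pi)}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the spectral theorem (cf.~\cite{KV}), $N\EE_\pi\bar g^2$ is the $E_g$-integral of $1+2\sum_{j<N}(1-j/N)\lambda^j$, where the sum starts at $j=1$. This expression is at most $1$ for $\lambda<0$. For $\lambda\ge0$ it is non-decreasing in $N$ and at most $2/(1-\lambda)$.

(b) By the Cauchy--Schwarz inequality, $\EE_\nu\bar g^2-\EE_\pi\bar g^2\le\eta(\EE_\pi\bar g^4)^{1/2}$. By convexity, $\EE_\pi\bar g^4\le\pi(g^4)$.

(c) Put $s:=\|g\|_{L^4(\pi)}^2$ and $t:=C_P\|\nabla g\|^2_{L^4(\pi)}$. The Poincar\'e inequality for $g^2$ and for $g$ gives $s^2\le t^2+4st$, so $s\le5t$.
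\end{proof}

\begin{lem}\label{lem:psi}
Let $\pi_0$ have a potential in $\cV_d(\kappa)$, and let $f$ be $1$-Lipschitz with $\pi_0(f)=0$ and $\pi_0(f^2)\ge v_0$. There exists $\psi\in C^2(\RR^d)$ with $\pi_0(\psi)=0$, $\max\{|\psi|,|\nabla\psi|,\|\nabla^2\psi\|\}\le1$ and $\pi_0(f\psi)\ge cv_0^4$, where $c>0$ is absolute.
\end{lem}

\begin{proof}
We have $t\tanh t\ge\min\{t^2,|t|\}/2$, and $\pi_0(f^4)\le25$ by Lemma~\ref{lem:avg}(c). The Cauchy--Schwarz inequality gives
$$v_0^2\le\pi_0\big(\min\{f^2,|f|\}\big)\,\pi_0\big(\max\{f^2,|f|^3\}\big).$$
So $\pi_0(f\tanh f)\ge2\eta$, where $\eta:=cv_0^2\le1$. The function $\tanh f$ is bounded and $1$-Lipschitz. Lasry--Lions regularisation~\cite{LL}, followed by mollification, gives a smooth $1$-Lipschitz function $\tilde\psi$ with $|\tilde\psi-\tanh f|\le\eta$ and $\|\nabla^2\tilde\psi\|\le C/\eta$, for an absolute $C$. Since $\pi_0(|f|)\le1$, we get $\pi_0(f\tilde\psi)\ge\eta$. Let $\psi$ be a small absolute multiple of $\eta(\tilde\psi-\pi_0(\tilde\psi))$.
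\end{proof}

The last lemma is a standard estimate from Stein's method, included for completeness.

\begin{lem}\label{lem:stein}
Let $\rho\propto e^{-U}$ be a density on $\RR$ with $1\le U''\le\kappa$, and let $f$ be $1$-Lipschitz. Then $k(t):=\rho(t)^{-1}\int_{-\infty}^t(\rho(f)-f)\rho$ satisfies $|k|\le1$ and $|k'|\le2(\kappa+1)$.
\end{lem}

\begin{proof}
We have $\rho(t)k(t)=\Cov_\rho(f,1_{(t,\infty)})$. The functions $U'\pm f$ are non-decreasing, so this covariance is at most $\Cov_\rho(U',1_{(t,\infty)})=\rho(t)$ in absolute value. Hence $|k|\le1$.

The function $k'=U'k+\rho(f)-f$ is absolutely continuous and grows at most linearly. It satisfies $(\rho k')'=\rho\,(U''k-f')$ almost everywhere, and $|U''k-f'|\le\kappa+1$. If $t$ lies to the right of the mode, then $\rho(t+s)\le\rho(t)e^{-s^2/2}$ for $s\ge0$. Integrating over $(t,\infty)$ gives $|k'(t)|\le(\kappa+1)\sqrt{\pi/2}$. The other case is symmetric.
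\end{proof}

\end{document}
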